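\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\cW{\mathcal{W}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cG{\mathcal{G}}

\title{Non-integrability of the flail pendulum\\ for all masses and lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flail triple pendulum is a planar pendulum with two more pendula hinged at its bob. Przybylska and Szumi\'nski proved that the weightless flail is meromorphically non-integrable in certain cases with $m_2l_2=m_3l_3$, and left the other cases open. We prove non-integrability for all masses, all lengths and all values of the angular momentum. We also show that every real-analytic first integral depends on the energy and the angular momentum. Meromorphic non-integrability persists under gravity and for any larger number of arms. The proof uses straight-line solutions of a regularised flow, along which the variational equations reduce to Legendre's equation.
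\end{abstract}

\section{Introduction}

A flail is a planar pendulum of mass $m_1$ and length $l_1$ whose bob carries $n\ge2$ further pendula, called arms. The arms have masses $m_j$ and lengths $l_j$, where $j=2,\dots,n+1$. The case $n=2$ is the flail triple pendulum of \cite{PS}. We assume only that $m_1\geq0$ and that all other masses and all lengths are positive. Units are chosen so that $l_1=1$ and $m_1+\dots+m_{n+1}=1$. Sums over $j$ run over the arms.

Let $\theta_1$ and $\theta_j$ be the directions of the rods, and put $\varphi_j=\theta_j-\theta_1$. Without gravity the Lagrangian is
\[
L=\frac12\dot\theta_1^2+\sum_j m_j\Big(\frac12l_j^2\dot\theta_j^2+l_j\cos\varphi_j\,\dot\theta_1\dot\theta_j\Big)
=\frac12B\dot\theta_1^2+\sum_j\frac{(\dot\varphi_j+X_j\dot\theta_1)^2}{2\alpha_j^2},
\]
where
\begin{equation}\label{eq:not}
\alpha_j=\frac1{l_j\sqrt{m_j}},\quad \xi_j=\sqrt{m_j}\cos\varphi_j,\quad X_j=1+\alpha_j\xi_j,\quad B=1-\sum_j\xi_j^2 .
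\end{equation}
In the coordinates $(\theta_1,\varphi_j)$, with conjugate momenta $(J,p_j)$, the Hamiltonian is
\begin{equation}\label{eq:H}
H=\frac12\sum_j\alpha_j^2p_j^2+\frac1{2B}\Big(\sum_jX_jp_j-J\Big)^2 .
\end{equation}
The angular momentum $J$ is conserved. Setting $J=c$ gives the reduced Hamiltonian $H_c$. For $n=2$ it is the Hamiltonian of \cite{PS}, written there in the angles $\gamma_1=\varphi_2$ and $\gamma_2=\varphi_3-\varphi_2$.

Configurations with $B=0$ are excluded from the phase space. Real ones exist only when $m_1=0$. By a meromorphic function we mean a meromorphic function of the complex angles and momenta on the set $B\ne0$. It need not be periodic, and nothing is assumed about it at $B=0$.

Przybylska and Szumi\'nski \cite{PS} proved that for $n=2$ the reduced system is not meromorphically integrable in two cases:
\begin{itemize}
\item $m_2l_2=m_3l_3$, $l_2\ne l_3$, $m_1\neq0$ and $c\ne0$;
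\item $m_2=m_3$, $l_2=l_3$ and $c=0$.
\end{itemize}
The relation $m_2l_2=m_3l_3$ provides the particular solution required by the Morales--Ramis theory \cite{M}. They posed the case $m_2l_2\neq m_3l_3$ as an open question, and we know of no later result on it. The need for a particular solution is a familiar obstacle for multiple pendula, see \cite{SS,SK}. For the ordinary triple pendulum, Salnikov \cite{Sal} approached it by computing monodromy numerically.

Our main result removes all restrictions on the parameters.

\begin{theorem}\label{thm:main}
Let $n=2$. For all masses and lengths and every $c\in\C$, the reduced flail has no meromorphic first integral functionally independent of $H_c$. Moreover, for every $h\in\C$ with at most one exception, each meromorphic first integral on the single level $H_c=h$ is constant.
\end{theorem}

A real-analytic integral need not extend to the complex phase space, so the next result does not follow formally from the first.

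\begin{theorem}\label{thm:real}
Let $n=2$. For all masses and lengths the following hold in the real phase space.
\begin{enumerate}
\item[(a)] Every real-analytic first integral of $H$ is functionally dependent on $H$ and $J$.
\item[(b)] Every real-analytic first integral of $H_0$ is functionally dependent on $H_0$.
\item[(c)] Let $c$ be real. A first integral of $H_c$ that is polynomial in the momenta, with analytic coefficients on some connected open set of configurations, is a polynomial in $H_c$.
\end{enumerate}
\end{theorem}

The method also allows external forces and more arms.

\begin{theorem}\label{thm:pot}
Let $n\ge2$ and let $V$ be an entire function of the angles, for example zero or the potential of uniform gravity. For all masses and lengths, the system with Hamiltonian $H+V$ is not Liouville integrable with meromorphic first integrals.
\end{theorem}

Section~\ref{sec:proof} opens with a general criterion. Its three subsections treat two arms, three or more arms, and real integrals. Section~\ref{sec:concl} contains final remarks. Two elementary estimates are proved in Appendix~\ref{app:est}, and the classical facts that we use are stated in Appendix~\ref{app:facts}.

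\section{Non-integrability proof}\label{sec:proof}

We use Ziglin's monodromy argument \cite{Z,BCRS}. The particular solution is not a motion of the pendulum. It lies over the complex set $B=0$ and appears after a change of time on an energy level, as in the classical regularisation of collisions.

Consider a Hamiltonian with $d\ge2$ degrees of freedom of the form
\begin{equation}\label{eq:gen}
\mathcal H=\frac12\langle p,p\rangle+V(q)+\frac{N^2}{2B(q)},\qquad N=X(q)\cdot p-c .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is a constant symmetric bilinear form, possibly degenerate, $V$ and $B$ are holomorphic functions, and $X$ is a holomorphic vector field. Write $Xf$ for the derivative of $f$ along $X$, and put
\[
Y=XB,\qquad \delta=\langle \rmd B,\rmd B\rangle,\qquad \Lambda=-\frac{2\,XY}{\delta}.
\]
A point where $B=Y=0$ will be called a \emph{tangency point}. Geodesics near such points of real signature-changing metrics were studied by Remizov and Tari \cite{RT}. We call a tangency point \emph{obstructing} if at this point
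\[
\delta\ne0\quad\text{and}\quad \Lambda\notin\{k(k+1): k=0,1,2,\dots\}.
\]

\begin{lemma}\label{lem:crit}
Let $q_*$ be an obstructing point and $U$ a neighbourhood of it. There is a number $h_*$ with the following property. For $h\ne h_*$, any $d-1$ commuting meromorphic first integrals on the level $\{q\in U,\ B\ne0,\ \mathcal H=h\}$ are functionally dependent on a non-empty open subset of that level.

In particular, \eqref{eq:gen} is not Liouville integrable with meromorphic first integrals.
\end{lemma}

The bracket of two integrals on a level is computed on a local section transversal to the flow, which is a symplectic manifold. For restrictions of global integrals it agrees with the usual bracket.

\begin{proof}
\emph{Step 1: the particular solution.} Put $b=\rmd B(q_*)$. At $q_*$ we have $X\cdot b=0$ and $\langle b,b\rangle=\delta\ne0$. Also $X\neq0$, since $XY\ne0$. Hence there is $p_*$ with $N(q_*,p_*)=0$ and $\langle p_*,b\rangle=0$. Define $h_*=\frac12\langle p_*,p_*\rangle+V(q_*)$. Fix $h\ne h_*$ and put
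\[
G=\langle p,p\rangle+2V-2h,\qquad K=B(\mathcal H-h)=\tfrac12(N^2+BG).
\]
The function $K$ is holomorphic across $B=0$. On $\{K=0,\ B\ne0\}$ its orbits are those of $\mathcal H$ with energy $h$. From now on a dot denotes the derivative along the flow of $K$.

Choose $\kappa$ with $\delta\kappa^2=2(h-h_*)$, and consider the punctured line
\[
\Gamma=\{(q_*,\,p_*+\kappa zb): z\in\C,\ z\neq\pm1\}.
\]
On $\Gamma$ we have $B=N=Y=0$, $G=\delta\kappa^2(z^2-1)\neq0$ and $\rmd K=\frac12G\,\rmd B$. The forms $\rmd B$, $\rmd Y$, $\rmd N$ are independent there. Indeed, $b\ne0$, $XB=0\ne XY$, and only $\rmd N$ involves $\rmd p$. So $\Gamma$ has a smooth connected neighbourhood $\cW$ in $\{K=0,\ q\in U\}$ on which $G\ne0$ and $\rmd K\wedge\rmd N\wedge\rmd Y\ne0$.

On $\cW$ we have $B=-N^2/G$. Hamilton's equations therefore give
\begin{equation}\label{eq:NY}
\begin{split}
\dot N&=-\tfrac12GY+\tfrac12B\{N,G\}=-\tfrac12GY+O(N^2),\\
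\dot Y&=(XY)N+B\langle \rmd Y,p\rangle=(XY)N+O(N^2).
\end{split}
\end{equation}
Thus $\cM=\{N=Y=0\}$ is an invariant submanifold of codimension two in $\cW$. On it
\begin{equation}\label{eq:lines}
\dot q=0,\qquad \dot p=-\tfrac12G\,\rmd B(q).
\end{equation}
So its orbits lie on straight lines. One of them is $\Gamma$, with $\dot z=-G/(2\kappa)$.

\emph{Step 2: the monodromy group.} Let $N_1,Y_1$ be the variations of $N,Y$ along $\Gamma$. By \eqref{eq:NY},
\[
\frac{\rmd N_1}{\rmd z}=\kappa Y_1,\qquad \frac{\rmd Y_1}{\rmd z}=\frac{\Lambda N_1}{\kappa(z^2-1)} .
\]
Since $\Lambda\ne0$, this system is equivalent to Legendre's equation
\begin{equation}\label{eq:leg}
\frac{\rmd}{\rmd z}\Big((1-z^2)\frac{\rmd Y_1}{\rmd z}\Big)+\Lambda Y_1=0 .
\end{equation}
By Lemma~\ref{lem:leg}, its monodromy group is Zariski dense in $\mathrm{SL}(2,\C)$.

Take a small section $\cT\subset\cW$ transversal to $\Gamma$ at $z=0$. Its tangent space $T$ at that point has dimension $2d-2$. Loops in $\Gamma$ define symplectic return maps of $\cT$, whose linear parts form a group $\cG\subset\mathrm{Sp}(T)$. A straight line close to $\Gamma$ meets $\cT$ at most once. By \eqref{eq:lines}, the return maps are therefore the identity on $\cM\cap\cT$.

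Hence $\cG$ fixes $T_0=\{N_1=Y_1=0\}$ pointwise, and acts on $T/T_0$ by the monodromy of \eqref{eq:leg}. The symplectic orthogonal $T_1$ of $T_0$ is dual to $T/T_0$, so it contains no non-zero fixed vector. It follows that $T=T_0\oplus T_1$, that $T_0$ is symplectic, and that the Zariski closure of $\cG$ is $\{1\}\times\mathrm{SL}(T_1)$. Since $\mathrm{SL}(T_1)$ is transitive on $T_1\setminus\{0\}$, every rational invariant of $\cG$ is a function on $T_0$.

\emph{Step 3: extension of integrals.} An integral $F$ as in the statement is meromorphic on $\cW\setminus\{N=0\}$. At a point with $N=0$ and $Y\neq0$ we have $\dot N\ne0$. Near it, $N$ and a set of local first integrals form coordinates. In these coordinates $F$ does not depend on $N$, so it extends across $N=0$. Thus $F$ is meromorphic on $\cW\setminus\cM$. As $\cM$ has codimension two, Levi's extension theorem makes $F$ meromorphic on $\cW$.

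\emph{Step 4: conclusion.} Suppose that $d-1$ commuting integrals are independent on $\cW$. Their restrictions to $\cT$ are independent, commute, and are invariant under the return maps. By Lemma~\ref{lem:zig}, some $d-1$ polynomials in them have independent lowest homogeneous terms. These terms are commuting rational invariants of $\cG$. By Step~2 they are functions on the symplectic space $T_0$ of dimension $2d-4$. Such a space carries at most $d-2$ independent commuting functions, a contradiction.

Finally, suppose that the system is Liouville integrable. Then it has $d-1$ commuting integrals that are independent together with $\mathcal H$. Their poles and points of dependence form a proper analytic subset. This subset has countably many components, so it contains an open piece of the level $\mathcal H=h$ for only countably many $h$. Any other $h\ne h_*$ contradicts the first assertion.
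\end{proof}

\begin{remark}
The condition on $\Lambda$ cannot be omitted. The Hamiltonian $\frac12p_2^2-(p_1+q_1p_2)^2/(2q_2)$ has a tangency point at the origin, with $\Lambda=2$. It separates in the variables defined by $q_1=\lambda_1+\lambda_2$, $q_2=\lambda_1\lambda_2$.
\end{remark}

The reduced flail has the form \eqref{eq:gen} with $X=\sum X_j\partial/\partial\varphi_j$, $\langle p,p\rangle=\sum\alpha_j^2p_j^2$ and $V=0$. The Hamiltonian $H+V$ has this form too, with $c=0$ and with $X-\partial/\partial\theta_1$ in place of $X$. Put $\eta_j=\sqrt{m_j}\sin\varphi_j$. In both cases
\begin{equation}\label{eq:data}
\begin{gathered}
Y=2\sum_j\xi_j\eta_jX_j,\qquad \delta=4\sum_j\alpha_j^2\xi_j^2\eta_j^2,\\
XY=2\sum_j\big[\xi_j^2X_j^2-\eta_j^2X_j(2X_j-1)\big].
\end{gathered}
\end{equation}
It remains to find an obstructing point for every choice of the parameters.

\subsection{Case $n=2$}

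We do not solve for the tangency points. Instead we express the numbers $1/\Lambda$ as residues and estimate their sums.

Write $\alpha=\alpha_2$ and $\beta=\alpha_3$. Let $u$ range over the slit plane
\[
\Pi=\C\setminus\big((-\infty,0]\cup[1,\infty)\big),
\]
let $v=1-u$, and use principal square roots. For either sign define
\begin{gather*}
A=u(u-m_2),\quad C=v(v-m_3),\quad P=1\pm\alpha\sqrt u,\quad Q=1\pm\beta\sqrt v,\\
W_\pm=AP^2-CQ^2,\qquad D=\alpha^2A+\beta^2C .
\end{gather*}
The same sign is taken in $P$, $Q$ and $W$. Differentiation with respect to $u$ gives
\begin{equation}\label{eq:Wp}
W_\pm'=uP^2+vQ^2+(u-m_2)P(2P-1)+(v-m_3)Q(2Q-1).
\end{equation}
Exchanging the arms swaps $(u,m_2,\alpha)$ with $(v,m_3,\beta)$ and preserves the forms $D\,\rmd u/W_\pm$. Residues below are those of these forms.

\begin{lemma}\label{lem:res}
Suppose that there is no obstructing point. Then $\alpha\ne1$ and $\beta\ne1$, and the residue at every simple zero of $W_\pm$ belongs to
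\[
\mathcal R=\{0\}\cup\Big\{\frac1{k(k+1)}:k\ge1\Big\}=\Big\{0,\frac12,\frac16,\frac1{12},\dots\Big\}.
\]
\end{lemma}

\begin{proof}
If $\beta=1$, take $\xi_2=0$ and $\xi_3=-1$. Then $B=X_3=Y=0$, $XY=-2m_2$ and $\delta=4(m_3-1)$. So $\Lambda=-m_2/(1-m_3)<0$, and the point is obstructing. The case $\alpha=1$ is symmetric.

Let $u$ be a simple zero of $W_\pm$. Choose complex angles with $\xi_2=\pm\sqrt u$ and $\xi_3=\pm\sqrt v$. Then $B=0$, $X_2=P$ and $X_3=Q$. The equation $W_\pm=0$ says that $(\xi_2\eta_2P)^2=(\xi_3\eta_3Q)^2$. After changing the sign of $\varphi_3$ if necessary, we have $Y=0$. By \eqref{eq:data} and \eqref{eq:Wp},
\[
XY=2W'_\pm\ne0,\qquad \delta=-4D.
\]
If $D=0$, the residue is zero. Otherwise it equals $D/W'_\pm=1/\Lambda$, which lies in $\mathcal R$ by assumption.
\end{proof}

Let $S_\pm$ be the sum of the residues of $D\,\rmd u/W_\pm$ in $\Pi$. Let $S^0$ be the value of $S_+$ for the same $\alpha,\beta$ and the masses $m_1=0$, $m_2=m_3=\frac12$.

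\begin{lemma}\label{lem:sum}
Let $\alpha\neq1$ and $\beta\ne1$. Then each of $W_\pm$ has exactly three zeros in $\Pi$, counted with multiplicity, and
\[
S^0\le S_+<1,\qquad S_++S_->2 .
\]
\end{lemma}

\begin{proof}
On the upper edge of the cut $u>1$ we have $\sqrt v=-\rmi y$, where $y=\sqrt{u-1}$. There $A,C>0$ and
\begin{equation}\label{eq:r}
r:=\frac AC=\frac{u}{u-1}\Big(1+\frac{m_1}{u-1+m_3}\Big)\ge\frac u{u-1}>1 .
\end{equation}
Moreover,
\[
W_\pm=C\,(M_\pm\pm2\rmi\beta y),\qquad M_\pm=r(1\pm\alpha\sqrt u)^2+\beta^2y^2-1 .
\]
So $\operatorname{Im}W_\pm$ has constant sign along this edge. We also have $W_\pm(1)=(1-m_2)(1\pm\alpha)^2>0$ and, uniformly as $u\to\infty$,
\[
W_\pm\sim(\alpha^2+\beta^2)u^3,\qquad D\sim(\alpha^2+\beta^2)u^2 .
\]
Hence the total change of $\arg W_\pm$ along the edge is zero. By conjugation and by exchange of the arms, the same holds on the other three edges. Only the circle at infinity contributes to the argument principle, and it gives three zeros.

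Now integrate $D\,\rmd u/(2\pi\rmi W_\pm)$ over the same contour. The circle contributes $1$. The cut $u>1$ contributes $\frac1\pi\int_1^\infty\operatorname{Im}(D/W_\pm)\,\rmd u$, taken on the upper edge. Therefore
\begin{equation}\label{eq:S}
S_\pm=1\mp\frac1\pi\int_1^\infty(\Phi_\pm+\widetilde\Phi_\pm)\,\rmd u,\qquad
\Phi_\pm=\frac{2\beta y\,(\alpha^2r+\beta^2)}{M_\pm^2+4\beta^2y^2}>0 ,
\end{equation}
where $\widetilde\Phi_\pm$ is $\Phi_\pm$ with $(m_2,\alpha)$ and $(m_3,\beta)$ interchanged. This gives $S_+<1$. Next,
\[
M_+-M_-=4r\alpha\sqrt u>0,\qquad M_++M_-=2r(1+\alpha^2u)+2\beta^2y^2-2>0 .
\]
Thus $\Phi_->\Phi_+$, and likewise $\widetilde\Phi_->\widetilde\Phi_+$. This gives $S_++S_->2$.

The masses enter $\Phi_+$ only through $r$, and by \eqref{eq:r} $r$ is smallest when $m_1=0$. To prove $S_+\ge S^0$ it is thus enough to show that $\Phi_+$ decreases in $r\geq1$. Write $M=M_+$, $P=1+\alpha\sqrt u$ and $E=P^2(\alpha^2r+\beta^2)$. The derivative $\partial\Phi_+/\partial r$ has the sign of
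\[
\alpha^2M^2+4\alpha^2\beta^2y^2-2EM .
\]
The inequality $P^2>1+\alpha^2y^2$ implies $E>\alpha^2M$, $E>\alpha^2+\beta^2$ and $M>(\alpha^2+\beta^2)y^2$. Hence $EM>\alpha^2M^2$ and $EM>4\alpha^2\beta^2y^2$, so the derivative is negative.
\end{proof}

\begin{lemma}\label{lem:plus}
Exactly one zero of $W_+$ in $\Pi$ is real. It is simple, and its residue lies in $[0,\frac12)$.
\end{lemma}

\begin{proof}
For $0<u<m_2$ we have $A<0<C$, so $W_+<0$. In the same way $W_+>0$ for $1-m_3<u<1$. On $[m_2,1-m_3]$ both $u-m_2$ and $v-m_3$ are non-negative, and $P,Q>1$. Comparing \eqref{eq:Wp} with
\[
D=(u-m_2)(P-1)^2+(v-m_3)(Q-1)^2
\]
gives $W_+'>2D\ge0$ on this interval.
\end{proof}

\begin{lemma}\label{lem:two}
For $n=2$ and all masses and lengths there is an obstructing point.
\end{lemma}

\begin{proof}
Suppose that there is none. Then Lemmas~\ref{lem:res} and~\ref{lem:sum} apply. By Lemma~\ref{lem:plus}, $W_+$ has one simple real zero and a conjugate pair of simple zeros. The residue at the real zero is in $\mathcal R$ and is less than $\frac12$, so it is at most $\frac16$. The other two residues are conjugate and lie in $\mathcal R$, so they are equal. Since $S_+<1$, they too are at most $\frac16$. Consequently
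\begin{equation}\label{eq:half}
S_+\le\tfrac12,\qquad S_->2-S_+\ge\tfrac32 .
\end{equation}
Three elements of $\mathcal R$ have sum at most $\frac32$. So $W_-$ must have a multiple zero. By Lemma~\ref{lem:mult}, this forces $\alpha^2,\beta^2\ge\frac{27}{32}$. Lemmas~\ref{lem:sum} and~\ref{lem:S0} then give $S_+\ge S^0>\frac12$, which contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemmas~\ref{lem:crit} and~\ref{lem:two}. They also show that, for $h\neq h_*$, a meromorphic integral on the level $H_c=h$ is constant on an open subset. It remains to check that the level is irreducible.

The fibre of the level over a configuration is a conic in the $(p_2,p_3)$-plane. Its determinant is a non-zero constant multiple of
\begin{equation}\label{eq:det}
\frac{c^2-2hI}{B},\qquad I=B+\sum_j\frac{X_j^2}{\alpha_j^2}=1+\sum_jm_jl_j(l_j+2\cos\varphi_j).
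\end{equation}
If $c=0$, then $p_*=0$ and $h_*=0$. Thus $h\ne h_*$ implies $(c,h)\ne(0,0)$, and the determinant is not identically zero. Over the complement of its zero set the fibres are smooth conics, so this part of the level is a connected manifold. The rest has dimension at most two and is nowhere dense in the level.
\end{proof}

\subsection{Case $n\geq3$}

With three or more arms, tangency points form families, and we can follow one of them to infinity.

\begin{lemma}\label{lem:three}
For $n\ge3$ and all masses and lengths there is an obstructing point.
\end{lemma}

\begin{proof}
Put $\varphi_j=0$ for $j\ge5$, and $\sqrt{m_j}\,e^{\rmi\varphi_j}=2w_j/\varepsilon$ for $j=2,3,4$. For these three indices $\xi_j=w_j/\varepsilon+O(\varepsilon)$ and $\eta_j=-\rmi w_j/\varepsilon+O(\varepsilon)$. By \eqref{eq:data}, the functions $\varepsilon^2B$, $\varepsilon^3Y$, $\varepsilon^4XY$ and $\varepsilon^4\delta$ are holomorphic in $(\varepsilon,w)$ when $w_2w_3w_4\neq0$. At $\varepsilon=0$ they equal, respectively,
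\[
-\sum w_j^2,\qquad -2\rmi\sum\alpha_jw_j^3,\qquad 6\sum\alpha_j^2w_j^4,\qquad -4\sum\alpha_j^2w_j^4 ,
\]
with sums over $j=2,3,4$.

Let $w$ be a common point of the conic $\sum w_j^2=0$ and the cubic $\sum\alpha_jw_j^3=0$ in the projective plane. No coordinate of $w$ is zero. For example, $w_4=0$ would give $w_3=\pm\rmi w_2$ and then $\alpha_2\mp\rmi\alpha_3=0$. In particular the irreducible conic is not contained in the cubic, so $w$ is an isolated intersection point.

We claim that $\sum\alpha_j^2w_j^4\ne0$. Otherwise, with $s_j=\alpha_jw_j$, we would have $\sum w_j^2f(s_j)=0$ for every polynomial $f$ of degree at most two. Take $f$ equal to $1$ at $s_2$ and to $0$ at each $s_j\ne s_2$. Then $s_2^2\sum_{j:\,s_j=s_2}\alpha_j^{-2}=0$, which is impossible.

Fix $w_2=1$. An isolated zero of a holomorphic map from $\C^2$ to $\C^2$ persists under small perturbations. So for small $\varepsilon\neq0$ there are tangency points that converge to $w$ as $\varepsilon\to0$. At these points $\delta\ne0$ and $\Lambda\to3$. They are obstructing when $\varepsilon$ is small enough.
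\end{proof}

Lemmas~\ref{lem:crit}, \ref{lem:two} and~\ref{lem:three} together prove Theorem~\ref{thm:pot}.

\subsection{Real-analytic first integrals}

Let $n=2$ again. Polynomial integrals of a geodesic flow can always be continued into the complex domain. This links the real problem to Lemma~\ref{lem:crit}.

\begin{lemma}\label{lem:kill}
Let $F$ be a first integral of $H_0$ that is a homogeneous polynomial of degree $k$ in the momenta, with analytic coefficients on a connected open set of real configurations. Then $F$ is a constant multiple of $H_0^{k/2}$ if $k$ is even, and $F=0$ if $k$ is odd.
\end{lemma}

\begin{proof}
The quadratic form $2H_0$ has determinant $\alpha^2\beta^2I/B$. So it defines a holomorphic non-degenerate metric on the connected set $\{BI\ne0\}\subset\C^2$. By Lemma~\ref{lem:cont}, $F$ continues along every path in this set.

At an obstructing point $q_*$ we have $X=\rho\,(\partial B/\partial\varphi_3,-\partial B/\partial\varphi_2)$ with $\rho\ne0$. Hence $I(q_*)=\rho^2\delta/(\alpha\beta)^2\ne0$. Let $U$ be a small polydisc around $q_*$ in the coordinates $(B,Y)$, on which $I\ne0$. Continue $F$ to a multivalued integral over $U\setminus\{B=0\}$. Let $\sigma$ denote continuation once around $B=0$.

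Take $h=1\neq h_*$, and consider the coordinates of Step~3 in the proof of Lemma~\ref{lem:crit}. A small circle $|N|=\varepsilon$ within one orbit is a closed curve along which $F$ is constant. Since $B=-N^2/G$, its projection winds twice around $B=0$. Hence $\sigma^2F=F$ on an open subset of the level, and by homogeneity everywhere.

It follows that $F+\sigma F$ and $F\cdot\sigma F$ are single-valued integrals over $U\setminus\{B=0\}$. By Lemma~\ref{lem:crit} and its proof, both are constant on $\cW\setminus\{N=0\}$. So $F$ is constant on an open subset of the level $H_0=1$. Homogeneity gives $F^2=\mathrm{const}\cdot H_0^k$. The claim follows, because a quadratic form of rank two is not a square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
(c) The part of highest degree in the momenta is an integral of $H_0$. By Lemma~\ref{lem:kill}, subtracting a multiple of a power of $H_c$ lowers the degree. The claim follows by induction.

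(b) Expand the integral $F$ in powers of the momenta at $p=0$. Since $H_0$ is homogeneous, each homogeneous term is an integral. By Lemma~\ref{lem:kill}, $\rmd F\wedge\rmd H_0=0$ near $p=0$, and hence everywhere.

(a) Expand in powers of $(J,p)$, and then in a Fourier series in $\theta_1$. Each term is an integral of the form $F=e^{\rmi\nu\theta_1}f(\varphi,J,p)$, with $f$ a homogeneous polynomial in $(J,p)$. It is enough to prove that such an $F$ is a polynomial in $H$ and $J$.

Let $\nu=0$. Lemma~\ref{lem:kill} applies to the restriction of $F$ to $J=0$. After subtracting a multiple of a power of $H$, we can divide by $J$. The claim follows by induction on the degree.

For general $\nu$ and $F\ne0$, apply this to $F\overline F$. By homogeneity, $F\overline F$ is a constant times a product of factors $J$ and $H-\lambda J^2$, with $\lambda\in\C$. By \eqref{eq:det}, the ternary quadratic form $H-\lambda J^2$ has determinant proportional to $(1-2\lambda I)/B\not\equiv0$. So all these factors are irreducible polynomials in the momenta over the field of meromorphic functions of the angles. By unique factorisation, $F$ is a product of some of them and a function of the angles alone. That function is a first integral, so it is constant.
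\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} answers the question of \cite{PS}: the flail triple pendulum has no meromorphically integrable case unless it degenerates, as it does for $l_1=0$. The theorem also covers the cases with $m_2l_2=m_3l_3$ that were left out there, including unequal arms with $m_1=0$.

The results apply to flails made of rigid bodies as well. After a shift of the angles their kinetic energy is
\[
\tfrac12A_1\dot\theta_1^2+\sum_j\big(\tfrac12A_j\dot\theta_j^2+C_j\cos\varphi_j\,\dot\theta_1\dot\theta_j\big).
\]
If all $C_j>0$, this is the Lagrangian of a flail with $l_1=1$, $l_j=A_j/C_j$, $m_j=C_j^2/A_j$ and total mass $A_1$. Non-negativity of the kinetic energy gives $m_1\geq0$.

Three questions are not settled here. We have not treated the one exceptional level in Theorem~\ref{thm:main}. For a fixed $c\ne0$ we have not excluded real-analytic integrals of $H_c$ that are not polynomial in the momenta and have no meromorphic extension. Finally, Theorem~\ref{thm:pot} excludes Liouville integrability but not partial integrability.

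\appendix
\section{Two elementary estimates}\label{app:est}

\begin{lemma}\label{lem:mult}
Let $\alpha\neq1$ and $\beta\ne1$. If $W_-$ has a multiple zero in $\Pi$, then $\alpha^2\geq\frac{27}{32}$ and $\beta^2\ge\frac{27}{32}$.
\end{lemma}

\begin{proof}
The three zeros of $W_-$ are symmetric under conjugation, so a multiple zero $u$ is real, and $0<u<1$. By symmetry it is enough to bound $\alpha$. If $P=1-\alpha\sqrt u\le0$, then $\alpha>1$. So assume $P>0$.

Put $u_1=u-m_2$ and $v_1=v-m_3$. Then $u_1+v_1=m_1\ge0$ and
\begin{equation}\label{eq:zero}
uu_1P^2=vv_1Q^2 .
\end{equation}
If $u_1=0$, then $v_1Q=0$, and \eqref{eq:Wp} gives $W_-'=uP^2+vQ^2>0$, a contradiction. Thus both sides of \eqref{eq:zero} are non-zero. The numbers $u_1$ and $v_1$ have the same sign, so both are positive. Dividing the equation $W_-'=0$ by the common value in \eqref{eq:zero}, we obtain
\[
\frac1{u_1}+\frac1{v_1}+\frac2u+\frac2v=\frac1{uP}+\frac1{vQ}.
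\]
Since $v_1<v$, we have $1/v_1>1/v$ and, by \eqref{eq:zero},
\[
\frac1{vQ}-\frac1{u_1}<\frac1{vQ}-\frac{uP^2}{(vQ)^2}\le\frac1{4uP^2}.
\]
Hence $2/u+3/v<1/(uP)+1/(4uP^2)$. Multiplying by $u$ and adding $1$ gives $3/v<(1+2P)^2/(4P^2)$. Equivalently,
\[
u<\frac{1+4t}{(1+2P)^2},\qquad\text{where } t=P-2P^2\le\frac18 .
\]
In particular $1+4t>0$, and
\[
\alpha^2=\frac{(1-P)^2}{u}>\frac{(1+t)^2}{1+4t}\ge\frac{27}{32}.
\]
The last step holds because $32(1+t)^2-27(1+4t)=(1-8t)(5-4t)\ge0$.
\end{proof}

\begin{lemma}\label{lem:S0}
Let $\alpha\neq1$ and $\beta\ne1$. If $\alpha^2\ge\frac{27}{32}$ and $\beta^2\ge\frac{27}{32}$, then $S^0>\frac12$.
\end{lemma}

\begin{proof}
For $m_1=0$ we have $v-m_3=-(u-m_2)$. Put $Z=\alpha\sqrt u+\beta\sqrt v$. Then
\[
\frac D{W_+}=\frac{(P-Q)Z}{uP^2+vQ^2},\qquad (uP^2+vQ^2)'=(P-Q)(2Z+3).
\]
By Lemmas~\ref{lem:sum} and~\ref{lem:plus}, $uP^2+vQ^2$ has two simple conjugate zeros. Let $u$ be the one in the upper half-plane. Then
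\[
S^0=2\operatorname{Re}\frac Z{2Z+3}=1-\operatorname{Re}\frac3{2Z+3}.
\]
So it is enough to prove that $\operatorname{Re}Z>\frac32$.

Let $\vartheta$ and $\chi$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,u$. Then $0<\arg(\sqrt u+\alpha u)<\vartheta$ and $-\chi<\arg(\sqrt v+\beta v)<0$. As $\vartheta+\chi<\pi$, the equation $uP^2=-vQ^2$ becomes
\begin{equation}\label{eq:root}
\sqrt u+\alpha u=\rmi(\sqrt v+\beta v).
\end{equation}
Since $u+v=1$, we can write
\[
\sqrt u=a+\rmi kb,\qquad \sqrt v=b-\rmi ka,\qquad (1-k^2)(a^2+b^2)=1,
\]
with $a,b>0$ and $0<k<1$. Put $x_1=\alpha a$, $x_2=\beta b$ and $\rho=b^2/a^2$, so that $\operatorname{Re}Z=x_1+x_2$. The real and imaginary parts of \eqref{eq:root} are
\begin{equation}\label{eq:xs}
k^2\rho x_1=1-k+x_1-2kx_2,\qquad k^2x_2/\rho=1-k+x_2-2kx_1 .
\end{equation}
By symmetry assume $x_1\ge x_2$. Subtraction gives
\[
k^2(\rho x_1-x_2/\rho)=(1+2k)(x_1-x_2)\ge k^2(x_1-x_2),
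\]
which forces $\rho\ge1$. Hence $1\le2(1-k^2)b^2$, that is,
\begin{equation}\label{eq:beta}
\beta^2\le2(1-k^2)x_2^2 .
\end{equation}

Suppose that $x_1+x_2\le\frac32$, so that $x_2\le\frac34$. If $k>\frac12$, then \eqref{eq:beta} gives $\beta^2<2\cdot\frac34\cdot\frac9{16}=\frac{27}{32}$. If $k\le\frac12$, the second equation in \eqref{eq:xs} gives
\[
\tfrac14x_2\ge\tfrac12+x_2-x_1\ge2x_2-1 .
\]
Then $x_2\le\frac47$, and $\beta^2<\frac{32}{49}<\frac{27}{32}$. Both cases contradict the hypothesis.
\end{proof}

\section{Legendre's equation, Ziglin's lemma and Killing tensors}\label{app:facts}

The three facts below are classical.

\begin{lemma}\label{lem:leg}
If $\Lambda\ne k(k+1)$ for all integers $k\ge0$, then the monodromy group of \eqref{eq:leg} is Zariski dense in $\mathrm{SL}(2,\C)$.
\end{lemma}

\begin{proof}
At each of $z=\pm1$ both exponents are zero. So the local monodromy is unipotent and is not the identity. Its fixed line is spanned by the solution holomorphic at that point. If the two fixed lines coincided, there would be a non-zero entire solution. Infinity is a regular singular point, so this solution would be a polynomial of some degree $k$. Its leading term would give $\Lambda=k(k+1)$.

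Hence the two lines differ. In a basis adapted to them, one generator is upper unitriangular and the other is lower unitriangular. The Zariski closure contains both unitriangular groups, and these generate $\mathrm{SL}(2,\C)$.
\end{proof}

The lowest homogeneous term of a meromorphic germ $f/g$ at $0\in\C^m$ is the quotient of the first non-zero homogeneous Taylor terms of $f$ and $g$.

\begin{lemma}[Ziglin \cite{Z}; see also \cite{BCRS}]\label{lem:zig}
Let $F_1,\dots,F_s$ be functionally independent meromorphic germs at $0\in\C^m$. Then there are $s$ polynomials in $F_1,\dots,F_s$ whose lowest homogeneous terms are functionally independent rational functions.
\end{lemma}

If a germ is invariant under a local biholomorphism fixing $0$, its lowest term is invariant under the linear part. If two germs commute, their lowest terms commute for the constant symplectic form at $0$. Both statements follow by comparing terms of lowest degree.

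\begin{lemma}\label{lem:cont}
For a holomorphic non-degenerate metric, a local first integral of the geodesic flow that is a homogeneous polynomial in the momenta continues analytically along every path in the configuration space.
\end{lemma}

\begin{proof}
An integral of degree $k$ corresponds to a Killing tensor of rank $k$. The Killing equation is of finite type, see \cite{KM,GL}. Precisely, all derivatives of order $k+1$ of the tensor are linear combinations of its derivatives of order at most $k$, with coefficients polynomial in the Christoffel symbols and their derivatives. The $k$-jet therefore satisfies a linear system with holomorphic coefficients. Solving it along rays extends a germ to every coordinate ball centred at its base point. The Killing equation persists by the identity theorem.
\end{proof}

\end{document}
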